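\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Velocity Jump, Critical Cusp and Diffusive Front\\ in a Boundary Driven Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The totally asymmetric contact process driven by an active wall emits a wave of activity. Simulations and mean-field theory have indicated that its velocity jumps at the critical rate $r_c$. Here we analyse the stochastic model rigorously. We prove that the velocity jumps from zero to a value $v_c\ge1$, and that at rate $r_c+\Delta$ its excess over $v_c$ lies between $c\Delta^{1-\varepsilon}$ and $C\Delta^{\varepsilon}$. The lower bound improves the classical linear bound by a power, and it also holds for the edge speed of the ordinary contact process. At every subcritical rate we show that the density is asymptotically a pure exponential envelope multiplied by a diffusively broadening error-function front. The velocity of this front tends to $v_c$ at the transition.
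\end{abstract}

\section{Introduction}

The contact process \cite{Harris} is the standard example of a system with a continuous transition between an absorbing state and an active phase. Its critical behaviour is believed to be that of Directed Percolation (DP) \cite{Hinrichsen}. In one dimension the DP exponents have been estimated to many digits, but rigorous information about them is limited to inequalities.

Costa, Blythe and Evans \cite{CBE} considered a version in which activity is injected at a wall and spreads only away from it, the Driven Asymmetric Contact Process (DACP). Their simulations indicated that the velocity of the front is discontinuous at the critical activation rate $r_c$. They explained this by a mean-field theory in which a modified wave travels inside the stationary density profile. The intrinsic velocity of that wave is continuous, but below $r_c$ the wave is hidden by the decay of the profile. They also made two predictions. The first, from a scaling argument, is that the velocity rises above its critical value as $(r-r_c)^\chi$, where $\chi=\nu_\parallel-\nu_\perp\approx0.637$. The second, from a heuristic treatment of the mean-field equation, is that the subcritical front is a diffusively broadening error function. Their simulations did not resolve this broadening.

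In this work we prove, for the stochastic model, the discontinuity, the continuity of the intrinsic velocity at $r_c$, and the error-function form throughout the subcritical phase. Our main result concerns the exponent: we obtain power-law bounds that place $\chi$ strictly between $0$ and $1$. The classical inequality is $\chi\le1$ \cite{Durrett80,Durrett84}. To our knowledge the strict inequality is new even for the symmetric contact process.

There are two obstacles. The known crossing estimates at criticality \cite{DTT} use left-right reflection symmetry, which the DACP lacks, so we derive substitutes that do not need it. We must then show that the response of the front to an extra activation is amplified by a constant factor on each of many scales. A correlation inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BK,BHK} allows these factors to be multiplied.

Section 2 defines the model and reviews what is known. In section 3 we state the results and prove the discontinuity. Section 4 develops the critical estimates, which section 5 uses to bound the velocity exponent. Section 6 treats the modified travelling wave, and section 7 lists open questions. A block construction is left to the appendix.

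\section{Microscopic model}

Each site $j\ge0$ is active or inactive. An active site activates its right neighbour at rate $r$ and becomes inactive at rate $1$. The exception is site $0$, which is always active and is initially the only active site. We write $R_t$ for the rightmost active site, $\rho_j(t)$ for the probability that $j$ is active, and $\rho_j=\lim_{t\to\infty}\rho_j(t)$. The critical rate $r_c\in(0,\infty)$ is the threshold for survival from a single seed when there is no wall. We put $\Delta=|r-r_c|$ and $\N=\{1,2,\dots\}$. Positive constants $c,C$ may change from line to line.

\subsection{Graphical construction}

On each line $\{x\}\times\mathbb{R}$, $x\in\mathbb{Z}$, place death marks at rate $1$ and arrows to $x+1$ at rate $r$. A \emph{path} moves forward in time, avoids death marks and may follow arrows. We regard it as a continuous curve in the plane. Let $A_t$ be the set of sites reached at time $t$ from $(-\infty,0]\times\{0\}$, and let $X_t=\max A_t$. Let $Y_t$ be the leftmost site reached from $[0,\infty)\times\{0\}$. We use four standard properties \cite{Liggett}.

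\begin{description}
\item[Planarity.] Two paths that exchange order meet, and one can switch between them where they do.
\item[Harris' inequality.] Call an event increasing if it is preserved by adding arrows and removing death marks. Two increasing events are positively correlated, as are two decreasing events.
\item[Duality.] Rotating the plane by $180^\circ$ and reversing all paths preserves the law. In particular, the set of sites at time $0$ that are joined to $[x,\infty)\times\{t\}$ has the law of $x-A_t$.
\item[Restarting.] Filling all sites behind $X_s$, at a time $s$, gives $X_{s+t}\le X_s+X'_t$, where $X'$ is an independent copy of $X$. The reverse inequality holds for $Y$.
\end{description}

By the subadditive ergodic theorem, almost surely
\begin{equation}\label{speeds}
\frac{X_t}{t}\to\alpha_+(r)=\inf_{t>0}\frac{\E X_t}{t},\qquad
\frac{Y_t}{t}\to\alpha_-(r)=\sup_{t>0}\frac{\E Y_t}{t}.
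\end{equation}
While the cluster of a seed at the origin survives, its extreme sites are $Y_t$ and $X_t$. Hence $\alpha_-\le\alpha_+$ for $r>r_c$. The same holds at $r_c$, because (\ref{speeds}) makes $\alpha_+$ and $-\alpha_-$ upper semicontinuous in $r$.

Let $S_j\le\infty$ be the time at which the cluster of the seed first reaches $j$. Duality gives
\begin{equation}\label{dual}
\rho_j(t)=\P(S_j\le t),\qquad \rho_j=\P(S_j<\infty).
\end{equation}

\subsection{Previous work}

Edge speeds were analysed by Durrett \cite{Durrett80}, whose coupling argument gives $\alpha_+(r_c+\Delta)-\alpha_+(r_c)\ge\Delta$. Durrett and Griffeath \cite{DG} showed that the two speeds coincide at criticality in the symmetric case, and Schonmann \cite{Schonmann} studied the asymmetric process without a wall. For symmetric oriented percolation, inequalities between exponents were obtained in \cite{DT}. Duminil-Copin, Tassion and Teixeira \cite{DTT} proved a box-crossing property for that model, and showed that critical clusters of duration $t$ have width at most $t^{1-\varepsilon}$.

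The work closest to our section 5 is a recent preprint of Spece \cite{Spece}. Starting from \cite{DTT}, it finds gaps behind the critical edge on many scales, and adds up their contributions to show that the variance of the edge grows superlinearly. Our Lemma 4 is the counterpart of that gap estimate. The two share the averaging over time and the way the length of a gap is controlled.

For $r<r_c$ the mean number of active sites descended from a seed decays exponentially in time. This holds without any symmetry of the rates \cite{AJ,Swart}. As in \cite{AN}, it follows that
\begin{equation}\label{expmom}
\E\, e^{\theta(N+W)}<\infty\quad\mbox{for some }\theta>0 \qquad (r<r_c),
\end{equation}
where $N$ is the number of arrows leaving active sites of the cluster and $W$ is its active time summed over all sites. To see this, choose a time step after which the mean number of active sites is below one. At multiples of this step the cluster is dominated by a subcritical branching process. The offspring, arrows and active time of each individual have exponential moments, by comparison with a pure birth process. In particular $\rho_j\le\P(N\ge j)$ decays exponentially.

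\section{The discontinuous velocity transition}

\subsection{Results}

We start with the apparent velocity, which is the quantity measured in \cite{CBE}.

\begin{theorem}
Almost surely $R_t/t\to v_{\rm app}(r)$, where $v_{\rm app}=0$ for $r<r_c$ and $v_{\rm app}=\alpha_+$ for $r\ge r_c$. The jump $v_c=v_{\rm app}(r_c)$ satisfies $1\le v_c\le r_c-1$.
\end{theorem}

This is a short consequence of the classical theory. The behaviour just above the jump takes most of our effort.

\begin{theorem}
There are $\varepsilon,c,C>0$ such that, for all small $\Delta>0$,
\begin{equation}\label{main}
c\,\Delta^{1-\varepsilon}\le\alpha_+(r_c+\Delta)-\alpha_+(r_c)\le C\Delta^{\varepsilon}.
\end{equation}
For each fixed $q\in[0,1]$, the same is true of the contact process with activation rates $r$ to the right and $qr$ to the left, at its own critical point.
\end{theorem}

Following \cite{CBE}, we define the modified wave by dividing out the envelope: $f_j(t)=\rho_j(t)/\rho_j$. We say that it has \emph{intrinsic velocity} $v_{\rm int}$ if, as $j\to\infty$, $f_j(\lambda j)$ tends to $0$ for $\lambda<1/v_{\rm int}$ and to $1$ for $\lambda>1/v_{\rm int}$.

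\begin{theorem}
For each $0<r<r_c$ there are finite positive constants $B,\xi,v_{\rm sub},D$ such that $\rho_j=Be^{-j/\xi}\,[1+O(e^{-cj})]$ and
\begin{equation}\label{erfc}
\sup_{t>0}\left|f_j(t)-\frac12\erfc\left[\frac{j-v_{\rm sub}t}{2\sqrt{Dt}}\right]\right|=O(j^{-1/2}).
\end{equation}
\end{theorem}

\begin{theorem}
The intrinsic velocity exists for every $r>0$. It equals $v_{\rm sub}$ for $r<r_c$ and $v_{\rm app}$ for $r\ge r_c$. There are $\varepsilon,C>0$ such that $|v_{\rm sub}(r_c-\Delta)-v_c|\le C\Delta^\varepsilon$ for all small $\Delta>0$.
\end{theorem}

Thus the intrinsic velocity is continuous at $r_c$ and has infinite slope to the right of it.

\subsection{Proof of the discontinuity}

If the front passes site $m\geq1$ by time $t$, it does so along a path that starts with an arrow out of site $0$. The mean number of these arrows is $rt$, so
\begin{equation}\label{union}
\P\Big(\sup_{u\le t}R_u>m\Big)\le rt\,\min\Big\{\rho_m,\ \P\Big(\sup_{u\le t}X_u\ge m\Big)\Big\}.
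\end{equation}
For $r<r_c$, the exponential decay of $\rho_m$ and the Borel-Cantelli lemma give $R_t/t\to0$.

Now let $r\ge r_c$. The leftmost active site $Y_t$ dies at rate $1$ and cannot be reactivated, so $\alpha_+\ge\alpha_-\ge1$. The edge $X_t$ advances by one at rate $r$ and retreats by at least one at rate $1$, so $\alpha_+\le r-1$.

Every path from $(-\infty,0]$ to a positive site passes through site $0$, whence $R_t\ge X_t$. For the converse, fix $\eta>0$ and choose $t_0$ with $\E X_{t_0}<(\alpha_++\eta/2)t_0$. Restart at multiples of $t_0$. The advance in each period has a Poisson upper bound, so Chernoff's inequality shows that $\P(\sup_{u\le t}X_u\ge(\alpha_++\eta)t)$ is exponentially small in $t$. By (\ref{union}), $\limsup R_t/t\le\alpha_++\eta$ almost surely. This proves Theorem 1.

\section{Scaling picture at the critical point}

Sections 4 and 5 and the appendix do not use total asymmetry. They apply unchanged when there are also arrows to the left at rate $qr$. Until section 4.4 we take $r=r_c$.

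\subsection{Columns in the sheared frame}

In \cite{CBE} the DACP is pictured as a sheared copy of DP. Accordingly we fix $v\in[\alpha_-(r_c),\alpha_+(r_c)]$ and give the point $(x,u)$ the sheared position $y=x-vu$. Define
\[
M_t^+=\sup_{u\le t}(X_u-vu),\qquad M_t^-=\sup_{u\le t}(vu-Y_u),
\]
\[
w(t)=1+\E M^+_t+\E M^-_t,\qquad d(t)=\E(X_t-Y_t),\qquad \sigma(t)^2=\Var X_t+\Var Y_t .
\]
The width $w$ is nondecreasing, and $w$ and $d$ are subadditive. By (\ref{speeds}), both $\E X_t-vt$ and $vt-\E Y_t$ are nonnegative. Their sum is $d(t)\le w(t)$.

A \emph{column} $[y_1,y_2]$ of height $t$ is the region $y_1\le y\le y_2$ during a time window of length $t$. It is \emph{crossed} if a path inside it joins bottom to top. It is a \emph{barrier} if no piece of a path inside it joins one side to the other, in either direction. These events are independent for columns separated by a distance greater than $1$.

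\begin{lemma}
A column of height $t$ and width $50w(t)$ is both crossed and a barrier with probability at least $1/2$.
\end{lemma}

\begin{proof}
Write $w=w(t)$. Since $\E X_t\ge vt$, we have $\E(vt-X_t)^+\le\E(X_t-vt)^+\le w$. By Markov's inequality and duality, each of the following has probability at least $9/10$:
\begin{enumerate}
\item[(a)] $X_t-vt\ge-10w$;
\item[(b)] all paths that start at time $0$ in $y\le0$ stay in $y\le10w$ up to time $t$;
\item[(c)] all paths that end at time $t$ in $y\ge-10w$ lie in $y\ge-20w$ during $[0,t]$;
\item[(d)] all paths that start at time $0$ in $y\ge-20w$ stay in $y\ge-30w$ up to time $t$.
\end{enumerate}
On (a)--(c), the path to $X_t$ crosses $[-20w,10w]$. By (b) and (d), a path that meets this crossing is afterwards confined to $[-30w,10w]$. So $[-31w,11w]$ is a barrier. Every column of width $50w$ contains an integer translate of this one.
\end{proof}

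A barrier to the right of the origin bounds $M_t^+$, and a crossed column to its left bounds $X_t$ from below. The same applies to $Y$ with the sides exchanged. Using a row of independent columns we obtain, uniformly in $t$,
\begin{equation}\label{tails}
\P\big(Z>k\,w(t)\big)\le Ce^{-ck}\qquad\mbox{for}\quad Z=M_t^\pm,\ |X_t-vt|,\ |Y_t-vt| .
\end{equation}
In particular $\sigma\le Cw$.

\subsection{Growth of the critical width}

Let $K\ge2$ be an integer and restart at multiples of $t$. For $kt\le u\le(k+1)t$,
\begin{equation}\label{restart}
X_u-vu\le k(\E X_t-vt)+U_k+M^{(k)},
\end{equation}
where $U_k$ is a sum of $k$ independent copies of $X_t-\E X_t$ and $M^{(k)}$ is a copy of $M_t^+$. Doob's inequality gives $\E\max_{k<K}|U_k|\le2\sqrt K\sigma(t)$, and (\ref{tails}) gives $\E\max_{k<K}M^{(k)}\le Cw(t)\log K$. Treating $Y$ in the same way,
\begin{equation}\label{recursion}
w(Kt)\le Kd(t)+4\sqrt K\,\sigma(t)+Cw(t)\log K .
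\end{equation}

The next lemma says that the cone of activity cannot keep its opening angle at criticality. It is a quantitative form of the block argument of \cite{DG} and is proved in the appendix.

\begin{lemma}
There is $\varepsilon_0\in(0,1/2)$ such that, for each $\delta>0$, all integers $K\ge K_0(\delta)$ and all $t$,
\[
d(t)\ge\delta w(t)\quad\Longrightarrow\quad d(Kt)\le(1-\varepsilon_0)Kd(t).
\]
\end{lemma}

We deduce that, for some $\varepsilon_1>0$,
\begin{equation}\label{width}
c\sqrt t\le w(t)\le Ct^{1-\varepsilon_1}\qquad(t\ge1).
\end{equation}

For the upper bound take $\delta=\varepsilon_0/8$ and $K$ large. Lemma 2, or subadditivity when $d<\delta w$, gives $d(Kt)\le K[(1-\varepsilon_0)d(t)+\delta w(t)]$. From (\ref{recursion}), $w(Kt)\le K[d(t)+w(t)/4]$. Hence $\Phi=d+\varepsilon_0w/2$ satisfies $\Phi(Kt)\le(1-\varepsilon_0/2)K\Phi(t)$, and we iterate. As a by-product $d(t)/t\to0$, so $v=\alpha_+(r_c)=\alpha_-(r_c)$.

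For the lower bound we use Durrett's observation \cite{Durrett80} that activating $a+1$ in a configuration with right edge $a$ raises the mean edge at any later time by at least one. Indeed, the gain only decreases if all sites up to $a$ are filled first, and its mean is then exactly one by translation invariance. So the martingale $s\mapsto\E[X_t\,|\,\mbox{history up to }s]$ jumps by at least one whenever the edge advances. This happens at rate $r_c$, and therefore $r_ct\le\Var X_t\le Cw(t)^2$.

\subsection{Extinction in wide columns}

\begin{lemma}
There are heights $1\le t_1<t_2<\cdots$, with $t_i\le C^i$ and $w(t_j)\ge c\,2^{j-i}w(t_i)$ for $j>i$, that have the following property. For all $i,k\ge1$, a column of height $t_i$ and width $kw(t_i)$ is not crossed with probability at least $c^k$.
\end{lemma}

\begin{proof}
Fix $K\ge16$ so large that $K^{1/4}\ge1+C\log K$, with $C$ as in (\ref{recursion}). Call $t$ a growth scale if $w(Kt)>K^{1/4}w(t)$. We always have $w(Kt)\le Kw(t)$, while $w(K^n)\ge cK^{n/2}$. So at least $n/3-C$ of $1,K,\dots,K^{n-1}$ are growth scales.

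Let $t$ be a large growth scale and write $w=w(t)$. By (\ref{recursion}), either $d(t)\ge w/(2K)$ or $\sigma(t)\ge w/(8\sqrt K)$. In the second case Harris' inequality gives $\Var(X_t-Y_t)\ge\sigma(t)^2\ge cw^2$, while the fourth central moment is at most $Cw^4$. The H\"older and Paley-Zygmund inequalities then give a constant $c_1>0$ with
\begin{equation}\label{PZ}
\P\big(X_t-Y_t\le d(t)-c_1w\big)\ge c_1 .
\end{equation}
Put $\delta=\min\{1/(2K),c_1/2\}$ and fix an integer $K'\ge K_0(\delta)$. Call a path \emph{spanning} if it runs from time $0$ to time $K't$. We claim that there is a deterministic time $s\le K't$ at which, with probability at least $c$, all spanning paths avoid an interval of length $cw$ adjacent to $X_s$.

If $d(t)<\delta w$, then (\ref{PZ}) applies and $Y_t-X_t\ge c_1w/2$ with probability at least $c_1$. No path from time $0$ lies strictly between $X_t$ and $Y_t$ at time $t$, so we may take $s=t$.

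If $d(t)\ge\delta w$, Lemma 2 gives $K'd(t)-d(K't)\ge\varepsilon_0\delta K'w$. By telescoping, there is $s=kt$ with $1\le k<K'$ such that one of the edges, say the right one, satisfies
\[
\E X_s+\E X_t-\E X_{s+t}\ge\varepsilon_0\delta w/2 .
\]
(For the left edge, replace $X_s$ by $Y_s$ in the claim.) Let $n=\lfloor\varepsilon_0\delta w/4\rfloor$. Let $\tilde X$ be the rightmost site reached at time $s+t$ from $(-\infty,X_s-n]\times\{s\}$. Then $\tilde X-X_{s+t}$ has mean at least $\varepsilon_0\delta w/4$ and second moment at most $Cw^2$. So it is positive with probability at least $c$. On the other hand, suppose that a spanning path visits $[X_s-n,X_s]$ at time $s$. By planarity the site visited belongs to $A_s$, and by planarity again $X_{s+t}\ge\tilde X$. This proves the claim.

By (\ref{tails}) we can also require the avoided interval to lie within $Cw$ of $vs$, losing at most half of the probability. It then contains one of a bounded number of fixed intervals of length $cw$. So some fixed interval of length $cw$ is avoided at time $s$ with probability at least $c$. This event is decreasing. Since $w(K't)\le K'w$, the cross-section of a column of width $kw(K't)$ is covered by $Ck$ translates of the interval. By Harris' inequality the column is not crossed with probability at least $c^k$.

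Take for the $t_i$ the numbers $K't$, where $t$ runs through the large growth scales among the powers of $K$. The count above gives $t_i\le C^i$. The width at least doubles from one growth scale to the next, and $w(t)\le w(K't)\le K'w(t)$.
\end{proof}

\subsection{Moving off the critical point}

Let $t\ge1$, $w=w(t)$ and $r_c\le r\le r_c+t^{-2}$. The symbols $v$ and $w$ keep their critical values. We obtain the process at rate $r$ by adding independent arrows to the critical one. Since $w\le Ct$, a column of height $t$ and width $kw$ meets none of the new arrows with probability at least $e^{-Ck}$.

A column of width $50w$ is therefore still a barrier with probability at least $c$. By independence, a column of width $kw$ is a barrier with probability at least $1-Ce^{-ck}$. It follows that
\begin{equation}\label{near}
\E M_t^+\le C_0w
\end{equation}
for a constant $C_0$. Taking $t=\Delta^{-1/2}$ in (\ref{speeds}) and (\ref{width}) gives $\alpha_+(r_c+\Delta)-v\le C\Delta^{\varepsilon_1/2}$. This is the upper bound in Theorem 2.

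Call a column $[y_1,y_2]$ of width at least $100w$ \emph{sealed} if it is not crossed and its two outer strips of width $50w$ are barriers. When $t$ is one of the $t_i$, Lemmas 1 and 3 and Harris' inequality give
\begin{equation}\label{seal}
\P(\mbox{a given column of width $kw$ is sealed})\ge c^k .
\end{equation}
A path that spans the time window of a sealed column must lie entirely in $y<y_1+50w$ or entirely in $y>y_2-50w$.

\section{The velocity exponent}

The linear bound of \cite{Durrett80} counts only extra activations at the edge itself. We shall also count those at sites that lie just to the left of a gap.

\subsection{Gaps behind the front}

In this subsection $t$ is one of the $t_i$, $w=w(t)$ and $r_c\le r\le r_c+t^{-2}$. No constant depends on $i$ or $r$. Put $e(u)=\E X_u-vu\ge0$, and call a time $s\ge t$ \emph{typical} if $e(s)-e(s-t)\ge-9C_0w$.

By restarting and (\ref{near}), $e(s)-e(s-t)\le C_0w$ for all $s\ge t$. Also, for $T\ge t$,
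\[
\int_t^T[e(s)-e(s-t)]\,{\rm d}s\ge-\int_0^te(u)\,{\rm d}u\ge-C_0wt .
\]
So the atypical times in $[t,T]$ have measure at most $T/10$. Consequently
\begin{equation}\label{typical}
\big|\{s\in[0,T]:\ s\mbox{ and }T-s\mbox{ are both typical}\}\big|\ge T/2\qquad(T\ge10t).
\end{equation}

For a path $\gamma$ ending at $(a,s)$, let
\[
b(\gamma)=\sup\{x-a+v(s-u):(x,u)\in\gamma,\ s-t\le u\le s\}\ge0 .
\]
This measures how far the last part of $\gamma$ extends to the right of its endpoint, in the sheared frame.

\begin{lemma}
There is $H_0\ge50$, and for each $h>0$ there are $H(h),c(h)>0$, such that the following holds for typical $s$. With probability at least $c(h)$, there is $a\in A_s$ for which $A^+=A_s\cap(a,\infty)$ is nonempty and
\begin{enumerate}
\item[\rm(i)] $1+X_s-\min A^+\le H_0w$;
\item[\rm(ii)] $\min A^+-a>b(\gamma)+hw$ for every path $\gamma$ from time $0$ to $(a,s)$;
\item[\rm(iii)] $X_s-a\le H(h)w$.
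\end{enumerate}
\end{lemma}

\begin{proof}
We work in the window $[s-t,s]$ and measure $y$ from the point $(X_{s-t},s-t)$. The marks in the window are independent of the past. Let $\zeta=X_s-X_{s-t}-vt$. Then $\E\zeta^+\le C_0w$ and $\E\zeta\ge-9C_0w$, so $\E|\zeta|\le Cw$.

Let $E_1$ be the event that $[0,Lw]$ is a barrier and that some path from $A_{s-t}$ crosses $[-Lw,Lw]$. It occurs if $|\zeta|\le Lw/2$ and both $[0,Lw]$ and $[-Lw,-Lw/2]$ are barriers. We can thus fix $L$, independently of $h$, so that $\P(E_1)\ge1/2$.

Put $y_2=-(L+2)w$ and $y_1=y_2-(h+100)w$, and let $E_2$ be the event that $[y_1,y_2]$ is sealed. Given the past, $E_1$ and $E_2$ are independent. By (\ref{seal}) we have $\P(E_1\cap E_2)\ge2c(h)$ for some $c(h)>0$.

On $E_1\cap E_2$ the set $A_s$ splits in two. The right part $A^+$ is nonempty and lies in $-(L+52)w<y<Lw$. Paths to the left part stay in $y<-(L+52+h)w$ throughout the window. Let $a$ be the largest site of the left part. Then (i) and (ii) hold with $H_0=2L+53$.

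For (iii), let $\zeta'$ be the sheared position of the rightmost site reached at time $s$ from $A_{s-t}\cap\{y<y_1\}$. The sheared position of $a$ is at least $\zeta'$. Let $E_3$ be the event that no path starting in $[y_1,0]$ at time $s-t$ reaches time $s$. Sealing $[y_1-50w,50w]$ shows that $E_3$ has probability at least $c'(h)>0$, given the past. On $E_3$ we have $\zeta=\zeta'$. Both $E_3$ and $\{\zeta'<-kw\}$ are decreasing in the marks of the window, so Harris' inequality gives
\[
c'(h)\,\P(\zeta'<-kw)\le\P(\zeta<-kw)\le C/k .
\]
Choose $k$ so that $\P(\zeta'<-kw)\le c(h)$, and set $H(h)=L+k$.
\end{proof}

Let $H_1=H(H_0)$ and define the integer intervals
\[
I_i=\big(H_0w(t_i),\,H_1w(t_i)\big]\cap\N .
\]
We keep only every $m$th height in Lemma 3, for a large fixed $m$, and relabel. The $I_i$ are then disjoint, and we still have $t_i\le C^i$.

\subsection{Multiplying the gains from different scales}

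Fix a time $s>0$. For $V\subset\N$, let $n_s(V)$ be the mean number of sites $a\in A_s$ such that $(A_s-a)\cap\N\subset V$. Only the edge contributes when $V$ is empty, so $n_s(\emptyset)=1$.

\begin{lemma}
There is $c_2>0$ with the following property. Let $\mathcal S$ be a finite set of indices such that, for each $i\in\mathcal S$, we have $r_c\le r\le r_c+t_i^{-2}$ and $s$ is typical for $t_i$. Then
\[
n_s\Big(\bigcup_{i\in\mathcal S}I_i\Big)\ge e^{c_2|\mathcal S|}.
\]
\end{lemma}

\begin{proof}
For $a\in A_s$, let $\gamma$ be the leftmost path from $(-\infty,0]\times\{0\}$ to $(a,s)$. Let $\mu$ be the measure on pairs $(a,\gamma)$ obtained by summing over $a$ the law of $\gamma$ restricted to the event $a\in A_s$. For $V\subset\N$ put
\[
p(V)=\P\big(A_s\cap(a+V)=\emptyset\,\big|\,a,\gamma\big).
\]
Whether a path is leftmost does not depend on the marks strictly to its right, including the arrows that leave it in that direction. Given $\gamma$, these marks therefore keep their Poisson law. A path to $(a+V)\times\{s\}$ uses only these marks after its last contact with $\gamma$. Hence $p(V)$ is the probability that, in a fresh graphical construction, no path leads from the fixed source $\gamma\cup((-\infty,0]\times\{0\})$ to $(a+V)\times\{s\}$. Note that $p(\N)>0$.

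We now use the following result \cite[Theorem 1.1 and its directed version in section 3]{BHK}. In independent bond percolation on a directed graph, the probability $p(V)$ that a given source reaches no vertex of $V$ satisfies
\begin{equation}\label{bhk}
p(V)\,p(V')\le p(V\cap V')\,p(V\cup V').
\end{equation}
The inequality passes to the graphical construction on discretising time, and to infinite sets by monotone limits. Define $g(V)=p(\N\setminus V)/p(\N)\ge1$, which increases with $V$. By (\ref{bhk}),
\begin{equation}\label{gprop}
g(V\cup V')\ge g(V)g(V')\ \mbox{ for disjoint }V,V',\qquad g(V)\le1/p(V).
\end{equation}
The measure ${\rm d}\nu=p(\N)\,{\rm d}\mu$ has total mass $\sum_a\P(X_s=a)=1$, and $n_s(V)=\int g(V)\,{\rm d}\nu$. Jensen's inequality and (\ref{gprop}) give
\[
n_s\Big(\bigcup_{i\in\mathcal S}I_i\Big)\ge\exp\sum_{i\in\mathcal S}\int\log g(I_i)\,{\rm d}\nu .
\]
It remains to bound each integral from below.

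Take $t=t_i$ and $w=w(t_i)$, and let $J=(b(\gamma)+H_0w,H_1w]\cap\N\subset I_i$. Suppose $J$ is nonempty, and measure $y$ from $(a,s)$. In the fresh construction, seal the column $[b(\gamma),(H_1+50)w]$ over the window $[s-t,s]$. A path that starts on $\gamma$ during the window is stopped by the left barrier. A path that spans the window cannot end in $a+J$ either. So $p(J)\ge c$ by (\ref{seal}).

Thus $1\le g(J)\le C$ for every $\gamma$, which implies $\log g(I_i)\ge\log g(J)\ge c\,[g(J)-1]$. Finally
\[
\int[g(J)-1]\,{\rm d}\nu=\sum_a\P\big(a\in A_s,\ \emptyset\ne(A_s-a)\cap\N\subset J\big)\ge c(H_0),
\]
by parts (ii) and (iii) of Lemma 4 with $h=H_0$.
\end{proof}

\subsection{Response of the front to extra activations}

Let $k$ be the number of heights with $t_i\le\Delta^{-1/2}$, so that $k\ge c\log(1/\Delta)$ for small $\Delta$. Take $T\ge10t_k$.

Let $B_x$ be the set of sites at time $s$ that are joined to $[x,\infty)\times\{T\}$. It is independent of $A_s$, and $X_T\ge x$ exactly when the two sets intersect. An extra arrow from $a$ to $a+1$ at time $s$ is pivotal for this event when
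\[
a\in A_s,\qquad a+1\in B_x,\qquad A_s\cap B_x=\emptyset .
\]
By duality we may replace $B_x$ by $x-A'$, where $A'$ is an independent copy of $A_{T-s}$. For each $a$ we keep only the value of $x$ for which $\min(x-A')=a+1$. Then $x-A'=a+\hat A$, where $\hat A=1+\max A'-A'\subset\N$. Russo's formula, summed over $x$, gives
\begin{equation}\label{russo}
\E_{r_c+\Delta}X_T-\E_{r_c}X_T\ge\int_{r_c}^{r_c+\Delta}\!{\rm d}r\int_0^T\!{\rm d}s\ \E_r\big[n_s(\N\setminus\hat A)\big].
\end{equation}
Only this inequality is needed. It follows from the formula for a finite region, since raising the rate elsewhere can only increase $X_T$.

Apply Lemma 4 to $A'$ with $h=H_1$. By (i), the sites of $A^+$ give points of $\hat A$ that are at most $H_0w(t_i)$. By (ii), all other points exceed $H_1w(t_i)$. Hence $\P(\hat A\cap I_i=\emptyset)\ge c(H_1)$ whenever $T-s$ is typical for $t_i$.

Let $k(s)$ be the number of $i\le k$ for which both $s$ and $T-s$ are typical. Let $\mathcal S$ consist of those among them with $\hat A\cap I_i=\emptyset$. Lemma 5 and Jensen's inequality give
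\[
\E_r\big[n_s(\N\setminus\hat A)\big]\ge\E_r\,e^{c_2|\mathcal S|}\ge e^{c_3k(s)},\qquad c_3=c_2\,c(H_1).
\]
By (\ref{typical}), the average of $k(s)$ over $[0,T]$ is at least $k/2$. By convexity, the right side of (\ref{russo}) is at least $\Delta Te^{c_3k/2}$. Dividing by $T$ and letting $T\to\infty$,
\[
\alpha_+(r_c+\Delta)-\alpha_+(r_c)\ge\Delta\,e^{c_3k/2}\ge\Delta^{1-\varepsilon}
\]
for some $\varepsilon>0$. This completes the proof of Theorem 2.

\section{Modified travelling wave}

We return to the totally asymmetric model. By (\ref{dual}), $f_j$ is the distribution function of $S_j$ given $S_j<\infty$. We analyse it by the renewal method of Ornstein-Zernike theory \cite{CCC,CI}. Total asymmetry permits a short proof of the main input, which is that the cluster regenerates often.

\subsection{Regeneration of the subcritical cluster}

Fix $r<r_c$. Constants in this subsection and the next may depend on $r$. In the cluster of a seed, let $Z_j$ be the set of times at which an arrow from $j-1$ to $j$ leaves an active site. Put $Z_0=\{0\}$ and $N_j=|Z_j|$, so that $S_j=\min Z_j$. No influence travels to the left, so $(Z_j)$ is a Markov chain in the spatial index $j$. Whenever $N_j=1$ it starts afresh, up to a shift in time.

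\begin{lemma}
$\P(N_1,\dots,N_n\ge2)\le Ce^{-cn}\rho_n$.
\end{lemma}

\begin{proof}
Clearly $\rho_n\ge[r/(1+r)]^n$. By (\ref{expmom}) we can therefore fix $m\geq1$ so large that $\P(N\ge mn/2)\le Ce^{-n}\rho_n$. If $N<mn/2$, then $N_j\le m$ for at least $n/2$ of the indices $0\le j<n$.

Condition on $Z_0,\dots,Z_j$, with $1\le N_j\le m$. The total active time $W_j$ of site $j$ has mean at most $m$ and dominates an exponential variable of mean one. Hence
\[
\P(N_{j+1}=1\,|\,Z_j)=\E[rW_je^{-rW_j}\,|\,Z_j]\ge c_m>0 .
\]
A union bound gives $\P(N_n\ge1\,|\,Z_j)\le m\rho_{n-j}$. It follows that
\[
\P(N_{j+1}=1\,|\,Z_0,\dots,Z_j,\ N_n\ge1)\ge\frac{c_m\,\rho_{n-j-1}}{m\,\rho_{n-j}}\ge\frac{c_m}{m}.
\]
Given $N_n\ge1$, the probability that $n/2$ such opportunities occur and all fail is at most $(1-c_m/m)^{n/2}$.
\end{proof}

\subsection{Envelope and shape of the front}

Define
\begin{align*}
F(x,z)&=\sum_{n\ge1}x^n\,\E[e^{zS_n};\,N_1,\dots,N_{n-1}\ge2,\ N_n=1],\\
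G(x,z)&=1+\sum_{n\ge1}x^n\,\E[e^{zS_n};\,N_1,\dots,N_n\ge2].
\end{align*}
Cutting the cluster at its regenerations gives
\begin{equation}\label{renewal}
\sum_{n\ge0}x^n\,\E[e^{zS_n};S_n<\infty]=\frac{G(x,z)}{1-F(x,z)} .
\end{equation}
Let $x_0=e^{1/\xi}\in(1,\infty)$ be the radius of convergence of $\sum\rho_nx^n$. When $S_n$ is finite it is at most $W$. So Lemma 6, (\ref{expmom}) and H\"older's inequality show that $F$ and $G$ are analytic for $|x|<x_1$ and small complex $z$, with some $x_1>x_0$.

At $z=0$ the series (\ref{renewal}) converges for $x<x_0$ and diverges for $x>x_0$. This forces $F(x_0,0)=1$. The coefficients of $F(x,0)$ are nonnegative and the first is positive, so this root is simple and is the only one in $|x|\le x_0$. By Rouch\'e's theorem, for small $z$ the equation $F(x,z)=1$ has a single root $x_0e^{-\psi(z)}$ in a slightly larger disc, and $\psi$ is analytic. Extracting the pole,
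\begin{equation}\label{quasi}
\E[e^{zS_n};S_n<\infty]=B(z)\,e^{-n/\xi+n\psi(z)}\,[1+O(e^{-cn})]
\end{equation}
uniformly in small $z$, with $B(z)$ analytic and $B(0)>0$. Setting $z=0$ gives the envelope in Theorem 3.

Since $F(x_0,0)=1$, we may write $F(x_0e^{-\psi},z)=\E^*e^{z\tau-\psi\ell}$. Here $\ell$ and $\tau$ are the length and duration of a regeneration step, and $\E^*$ refers to their law weighted by $x_0^{\ell}$, which is a probability law. Put
\begin{equation}\label{vD}
v_{\rm sub}=\frac{\E^*\ell}{\E^*\tau},\qquad D=\frac{\E^*(\ell-v_{\rm sub}\tau)^2}{2\,\E^*\tau}.
\end{equation}
We have $D>0$, because $\tau$ has a density given $\ell=1$. Differentiating $\E^*e^{z\tau-\psi(z)\ell}=1$ yields $\psi'(0)=1/v_{\rm sub}$ and $\psi''(0)=2D/v_{\rm sub}^3$.

The quasi-powers theorem \cite{Hwang}, \cite[section IX.5]{FS} states that an expansion of the form (\ref{quasi}), valid in a complex neighbourhood of $0$ with $\psi''(0)>0$, implies a Gaussian limit with uniform error $O(n^{-1/2})$ in the distribution function. Here this reads
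\[
f_j(t)=\frac12\erfc\left[\frac{j-v_{\rm sub}t}{2\sqrt{Dj/v_{\rm sub}}}\right]+O(j^{-1/2}).
\]
Finally we replace $j/v_{\rm sub}$ by $t$ under the square root. Write $\kappa=(j-v_{\rm sub}t)/\sqrt j$. If $v_{\rm sub}t/j\in[1/2,2]$, the change is at most $C\kappa^2e^{-c\kappa^2}/\sqrt j$. Otherwise both expressions are exponentially close to the same value, $0$ or $1$. This proves Theorem 3, and shows that $v_{\rm int}=v_{\rm sub}$ for $r<r_c$.

\subsection{Continuity of the intrinsic velocity}

For $r>r_c$, the events $S_j<\infty$ decrease to the event that the seed survives, up to a null set. On that event the rightmost site is $X_t$, so $S_j/j\to1/\alpha_+$. Hence $v_{\rm int}=v_{\rm app}$.

For $r\le r_c$ we compare the cost of reaching $j$ with the cost of travelling at a velocity other than $v_c$. Constants are now independent of $r$. A path to $j$ uses exactly $j$ arrows. Thinning the arrows of a process with rate $r'>r_c$ therefore gives $\rho_j(r)\ge(r/r')^j\,\P_{r'}(\mbox{survival})$. Letting $r'\downarrow r_c$,
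\begin{equation}\label{xi}
\rho_j(r_c)=e^{-o(j)},\qquad 1/\xi\le\log(r_c/r)\quad(r<r_c).
\end{equation}
By (\ref{tails}), $\E\exp[cM_t^\pm/w(t)]\le2$ for a small $c$. By monotonicity this holds for all $r\le r_c$. If $S_j\le T$, then $Y_{S_j}\le j\le X_{S_j}$, so $|j-v_cS_j|\le\max M_T^\pm$. Restarting at multiples of $t$ gives
\begin{equation}\label{ld}
\P\big(S_j\le T,\ |j-v_cS_j|\ge x\big)\le2^{2+T/t}\,e^{-cx/w(t)} .
\end{equation}

Take $r=r_c$ and $\eta>0$. If $|j-v_cS_j|\ge\eta j$ and $(k-1)j<S_j\le kj$, then $|j-v_cS_j|\ge\eta'kj$, with $\eta'>0$ independent of $k$. Choose $t$ with $w(t)/t$ small and sum (\ref{ld}) over $k\ge1$. The result is exponentially small in $j$, and so negligible beside $\rho_j(r_c)$. Thus $v_{\rm int}(r_c)=v_c$.

For $r<r_c$, Theorem 3 shows that $S_j=j/v_{\rm sub}+o(j)$ with probability $e^{-j/\xi+o(j)}$. Insert this in (\ref{ld}) with $T=2j/v_{\rm sub}$, and compare exponential rates:
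\[
\frac{c\,|1-v_c/v_{\rm sub}|}{w(t)}\le\frac1\xi+\frac{2\log2}{v_{\rm sub}t}.
\]
The choice $t=\xi$ gives $|v_{\rm sub}-v_c|\le C(1+v_{\rm sub})w(\xi)/\xi$. By (\ref{width}) and (\ref{xi}), $w(\xi)/\xi\to0$ as $r\uparrow r_c$. So $v_{\rm sub}$ stays bounded, and
\begin{equation}\label{subbound}
|v_{\rm sub}-v_c|\le C\,\frac{w(\xi)}{\xi}\le C\Delta^{\varepsilon_1}.
\end{equation}
This proves Theorem 4. The middle term is the analogue of the ratio $\xi_\perp/\xi_\parallel$ in the scaling argument of \cite{CBE}.

\section{Conclusion}

We have shown that the mechanism proposed in \cite{CBE} operates in the stochastic DACP. A modified wave exists at every activation rate, and its velocity passes continuously through $r_c$. Below $r_c$ it is masked by an exponential envelope, so the apparent velocity jumps from $0$ to $v_c\ge1$. The subcritical front broadens diffusively, with velocity and diffusion constant given by (\ref{vD}). Above $r_c$ the velocity rises with infinite slope, and the exponent $\chi$, if it exists, satisfies $0<\chi<1$ for every degree of bias.

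Several questions remain. Our $\varepsilon$ comes from crossing probabilities and is not numerically useful. We have not proved that $\chi$ exists, nor that it equals $\nu_\parallel-\nu_\perp$. That would seem to require control of the near-critical process up to the full correlation time, whereas section 4.4 stops at $\Delta^{-1/2}$. It would also be interesting to know whether (\ref{subbound}) can be improved, since the data of \cite{CBE} suggest that the intrinsic velocity varies more slowly below the transition than above it.

\appendix

\section{Appendix: Proof of the finite-size criterion}

We prove Lemma 2. Put $T=Kt$ and $\Lambda=Kd(t)$. Suppose that $d(t)\ge\delta w(t)$ but $d(T)>(1-\varepsilon_0)\Lambda$. We shall show that the process then survives at some rate below $r_c$.

Let $m_+=\E X_t/t$ and $m_-=\E Y_t/t$, so that $(m_+-m_-)T=\Lambda$. Since $m_+\ge v$, (\ref{restart}) gives
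\[
\E\sup_{u\le T}(X_u-m_+u)\le C\sqrt K\,w(t)\le\varepsilon_0\Lambda
\]
once $K\ge K_0(\delta)$. We may also assume $\Lambda\ge K\delta\ge100$. The deficits $m_+T-\E X_T$ and $\E Y_T-m_-T$ are nonnegative, and their sum is less than $\varepsilon_0\Lambda$. Hence $\E(m_+T-X_T)^+\le2\varepsilon_0\Lambda$.

Now repeat steps (a)--(c) of Lemma 1 with slope $m_+$ and tolerance $\Lambda/100$. With probability at least $1-400\varepsilon_0$, some path stays within $\Lambda/50$ of the line $x=m_+u$ throughout $[0,T]$. The same argument for $Y$ gives this with slope $m_-$.

Shear away the mean of the two slopes, and measure distance in units of $\Lambda$ and time in units of $T$. The slopes become $\pm1/2$. A \emph{brick} is the set of points within horizontal distance $0.03$ of a segment of slope $\pm1/2$ and duration $1$. Allowing one lattice spacing for rounding, every brick is crossed from bottom to top with probability at least $1-400\varepsilon_0$. All bricks have the same finite size, so at some $r<r_c$ this probability is still at least $1-500\varepsilon_0$.

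Consider the oriented lattice generated by the steps $(\pm1/8,3/4)$. Draw each bond as a segment of slope $+1/2$ followed by a segment of slope $-1/2$. The durations are $(1/2,1/4)$ for a step to the right and $(1/4,1/2)$ for a step to the left. Cover each segment by the brick with the same slope and midpoint, and call the bond open if both its bricks are crossed.

Along any oriented route the slopes alternate, and the corners are at least $1/4$ apart in time. Each brick extends at least $1/4$ beyond both ends of its segment. Crossings of consecutive bricks exchange order, and so meet, within time $0.07$ of their common corner. These meetings therefore occur in the right order, and an infinite open route yields an infinite path of the contact process.

Each bond is open with probability at least $1-1000\varepsilon_0$, and the range of dependence is bounded by an absolute constant. Such a field dominates supercritical independent oriented percolation when $\varepsilon_0$ is a small enough absolute constant \cite{LSS}. The contact process then survives at a rate below $r_c$, which is a contradiction.

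\end{document}
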